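# Sharp Conditions on the Optimality of Myopic Sensing over Positively Correlated Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user senses $k$ out of $N$ independent, identical, positively correlated two-state Markov channels in each slot and transmits on at most $m$ of those found available. The known conditions for the optimality of myopic sensing in this model are only sufficient, and they bound a ratio $\underline{\mathcal R}/\overline{\mathcal R}$ of marginal rewards. We find the best such condition valid for all $k$, $m$ and $N$. We then dispense with the ratio and locate the critical discount factor within a factor $1+\ln(p_{11}/p_{01})$ for all $k$ and $m$. We determine it asymptotically as $k\to\infty$, and exactly when $k$ is large and $m/k$ is bounded below $p_{01}$. For the stationary initial belief and sufficiently many channels, we obtain a necessary and sufficient condition for every $k$, $m$ and discount factor. Over an infinite horizon, with discounted or average reward, only the case of equality in this condition is left undecided.

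**Index Terms.** Opportunistic spectrum access, POMDP, restless bandits, myopic policy, necessary and sufficient condition.

## I. Introduction

We study a user facing $N$ independent copies of a Markov chain with states $1$ (good) and $0$ (bad) and transition probabilities $p_{ij}$. In every slot the user observes $k$ of the chains and earns the number of good ones among them, capped at $m$. The goal is to maximize the expected discounted or average reward. This is the $(k,m)$ model of opportunistic spectrum access of Liu, Liu and Ahmad [1]. It is a restless bandit problem with multiple plays, and its reward is not additive when $m<k$. We consider positively correlated channels and write

$$a=p_{01},\qquad b=p_{11},\qquad 0<a<b<1,\qquad \delta=b-a,\qquad w=\frac{a}{1-\delta}.$$

Here $w$ is the stationary probability of the good state.

The myopic policy senses the $k$ channels most likely to be good. Its round-robin structure was found in [2], and its optimality was proved for $k=m=1$ in [3] and for $k=m$ in [4]. For $m<k$ it can fail [1], [5], although the positively correlated examples in those papers start from beliefs larger than $b$. For beliefs in $[a,b]$, discount factor $\beta$ and horizon $T$, it is known to be optimal when $\underline{\mathcal R}/\overline{\mathcal R}$ is at least one of

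$$\beta,\qquad \beta\big(1-(1-b)^{N-k-1}\big),\qquad \beta(1-a),\qquad \sum_{i=1}^{T-1}(\beta\delta)^i. \tag{1}$$

The constants $\underline{\mathcal R}$ and $\overline{\mathcal R}$ are the least and greatest marginal reward of a sensed channel. The first bound is the main theorem of [1], which also gives $\delta/(1-\delta)<\underline{\mathcal R}/\overline{\mathcal R}$ for the infinite horizon. The second bound is from [6], the third from [7], and the fourth from [8], [9]. Those papers treat more general models; we have specialized them and read them with the constants of [1]. See [10] for a survey.

Our results are summarized in Table I. The constant $\kappa$ is defined in (6), and the functions $G_n$ and $G$ in Section II-B.

**Table I. Summary of results**

| Setting | Sufficient | Converse |
|---|---|---|
| Beliefs in $[a,b]$, ratio form | $\kappa\le\underline{\mathcal R}/\overline{\mathcal R}$ | $\kappa$ cannot be lowered |
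| Beliefs in $[a,b]$, all $N$ and $T$ | $aG(a)+\int_a^bG\le\underline{\mathcal R}$ | $\max_{[a,b]}zG(z)\le\underline{\mathcal R}$ is necessary |
| The same, $m\le\mu k$, $\mu<a$, $k$ large | $aG(a)\le\underline{\mathcal R}$ | also necessary |
| Stationary belief, $N\ge kT$ | $wG_{T-2}(w)\le\underline{\mathcal R}$ | also necessary |
| Stationary belief, $T=\infty$, $N$ large | $wG(w)<\underline{\mathcal R}$ | $wG(w)\le\underline{\mathcal R}$ is necessary |

All the converses come from one deviation: a user holding $k$ good channels sets one aside and explores a new one. For sufficiency we follow the backward induction by pairwise exchanges of [1], [3], [4], [6]. We replace their sample-path bounds by a recursion for the distance between the value function and one of its tangents. We also use the convexity of POMDP value functions [11], the upper bound by interpolation [12], and a standard single-crossing argument [13].

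Section II contains the model and the main tools. Sections III and IV treat the finite horizon, with arbitrary and with equal initial beliefs respectively. Section V treats the infinite horizon. Section VI discusses the remaining gap, and Section VII concludes.

## II. Problem Formulation and Preliminaries

### A. Problem formulation

Let $1\le m\le k<N$ and $0<\beta\le1$. The belief of a channel is its conditional probability of being good. A sensed channel has next belief $b$ or $a$ according as it is good or bad. An unsensed belief $x$ becomes $\tau x=a+\delta x$. We put $a_j=\tau^j0$ and $b_j=\tau^jb$, so that $b_j-a_j=b\delta^j$.

Write $x[j]$ for $j$ copies of $x$, and $L(u)$ for a sum of independent Bernoulli variables whose means are the entries of $u$. Sensing channels with beliefs $u$ earns $\min\{L(u),m\}$. The marginal reward of a channel sensed together with $u\in[0,1]^{k-1}$ is therefore

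$$\Delta(u)=\mathbb P(L(u)<m).$$

The constants of [1] are $\underline{\mathcal R}=\Delta(b[k-1])$ and $\overline{\mathcal R}=\Delta(a[k-1])$. Throughout, $B\sim\mathrm{Bin}(k-1,b)$ and $B'\sim\mathrm{Bin}(k,b)$.

As in [1], **(P1)** is the discounted problem with $T$ slots and **(P2)** is the discounted problem with infinite horizon and $\beta<1$. Problem **(P3)** maximizes the upper limit of the average reward, and for it we set $\beta=1$ in all formulas. We call the myopic policy *uniformly optimal* if it is optimal for (P1) for all $N$, all $T$ and all initial beliefs in $[a,b]^N$.

The myopic policy can be run on a list, initially sorted by decreasing belief [2], [1]. It senses the first $k$ channels, keeps the good ones in front, and moves the bad ones to the end.

### B. The value of a channel in reserve

For $0\le l<k$ and $y\in[0,b]$ let $L_{l,y}=L(b[l],y[k-1-l])$. For a function $\gamma$ on $\{0,\dots,k\}$ define

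$$(\mathcal T_y\gamma)(l)=\begin{cases}\mathbb P(L_{l,y}<m)+\beta\delta(1-y)\,\mathbb E\gamma(L_{l,y}),&l<k,\\ \beta\delta\,\mathbb E\gamma(B'),&l=k.\end{cases}$$

Set

$$\Gamma_0=0,\qquad \Gamma_n(\cdot,y)=\mathcal T_y\Gamma_{n-1}(\cdot,\tau y),\qquad G_n(z)=\beta\delta\,\mathbb E\,\Gamma_n(B+1,\tau z). \tag{2}$$

The variable $L_{l,y}\le k-1$ is stochastically increasing in $l$ and $y$. By induction, $\Gamma_n(l,y)$ is nonincreasing in $y$, and nonincreasing in $l$ on $\{0,\dots,k-1\}$. Each $\mathcal T_y$ is monotone and is a contraction of modulus at most $\delta$. Hence $\Gamma_n$ and $G_n$ increase uniformly to continuous limits $\Gamma$ and $G$.

To expand (2), let $l_0=B+1$. Given $l_{i-1}$, let $l_i$ have the law of $B'$ if $l_{i-1}=k$, and that of $L_{l_{i-1},\tau^iz}$ otherwise. Then $G_n=\sum_{i=1}^n\beta^ig_i$, where

$$g_i(z)=\delta^i\,\mathbb E\Big[\mathbf 1\{l_{i-1}<k,\ l_i<m\}\prod_{1\le j<i,\ l_{j-1}<k}(1-\tau^jz)\Big]\in[0,\delta^i]. \tag{3}$$

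Put $p_0(z)=b$ and $p_i(z)=b\,p_{i-1}(z)+(1-p_{i-1}(z))\tau^iz$. For $z\in[a,b]$ and $i\ge1$ we have $p_i(z)<b$. As $k\to\infty$, $l_i/k\to p_i(z)$ in probability, uniformly in $z$. So if $m/k\to\mu$ and $z_k\to z$, then

$$g_i(z_k)\longrightarrow\begin{cases}\delta^i\prod_{j=1}^{i-1}(1-\tau^jz),&p_i(z)<\mu,\\0,&p_i(z)>\mu.\end{cases} \tag{4}$$

**Lemma 1 (Parking).** *Suppose that $n+1\ge2$ slots remain, $k$ channels have belief $b$, at least $kn$ have belief $z<b$, and all others have belief at most $z$. Consider the policy that leaves one $b$-channel unsensed ("parks" it), senses a $z$-channel instead, and is myopic afterwards. Its value exceeds that of the myopic policy by*

$$(b-z)\big(zG_n(z)-\underline{\mathcal R}\big).$$

Proofs not given in the text are in the Appendix.

### C. Dynamic programming representation

Fix *ceilings* $h_t\in[a,b]$ and put $I_t=[0,h_t]\cup\{b\}$. For a vector $\bar\omega$ with entries in $[0,b]$, let $\langle\bar\omega\rangle_t$ be its random rounding into $I_t$. That is, each entry in $(h_t,b)$ is independently replaced by $h_t$ or $b$, preserving its mean. Let $U_{T+1}=0$. For a set $A$ of $k$ channels, with $L=L(\bar\omega_A)$, define

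$$\begin{aligned}Q_t(\bar\omega;A)&=\mathbb E\big[\min\{L,m\}+\beta U_{t+1}(b[L],a[k-L],\tau\bar\omega_{A^c})\big],\\ U_t(\bar\omega)&=\mathbb E\max_AQ_t(\langle\bar\omega\rangle_t;A).\end{aligned} \tag{5}$$

When $h_t\equiv b$ there is no rounding, and $U_t$ is the value function $V_t$ of (P1). Other ceilings are first needed in Section IV.

**Lemma 2 (Convexity).** *$U_t$ is symmetric, and is convex and piecewise affine in each coordinate. Moreover $V_t\le U_t$.*

*Proof.* By induction, $Q_t(\cdot;A)$ is affine in the sensed coordinates, and convex and piecewise affine in the others. Maximization preserves the last two properties. So does rounding a coordinate, which replaces the function by its chord on $[h_t,b]$ in that coordinate and takes an average in the others. Finally, Jensen's inequality and induction give $V_t(\bar\omega)\le\mathbb EV_t(\langle\bar\omega\rangle_t)\le U_t(\bar\omega)$. ∎

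For $x\in[0,b]$ and $S\in[0,b]^{N-1}$ define the *tangent gap*

$$C_t(x;S)=U_t(x,S)-U_t(b,S)+(b-x)\,\partial^-U_t(b,S),$$

where $\partial^-$ is the left derivative in the first coordinate. The gap is nonnegative, is nonincreasing in $x$, and vanishes at $x=b$. It also satisfies $C_t(x;S)=\mathbb EC_t(x;\langle S\rangle_t)$.

**Lemma 3 (Exchange).** *Let $\bar\omega=(u,x,y,\bar z)\in[0,b]^N$, where $u$ has $k-1$ entries and $x<y$. Let $D$ be the $Q_t$-value of sensing $(u,y)$ minus that of sensing $(u,x)$. With $L=L(u)$ and $Z=(b[L],a[k-1-L],\tau\bar z)$,*

$$-\beta(y-x)\,\mathbb EC_{t+1}(a;b,Z)\ \le\ D-(y-x)\Delta(u)\ \le\ \beta(1-y)\,\mathbb EC_{t+1}(\tau x;a,Z).$$

The upper bound yields a recursion for the gap, and the lower bound yields a test of optimality.

**Lemma 4 (Recursion).** *Let $(x,S)\in I_t^N$. Suppose the myopic action maximizes $Q_t$ at $(x',S)$ for every $x'\in I_t$ with $x'\ge x$. Write $S=(u,y,\bar z)$ in decreasing order, with $y$ in position $k$.*

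1. *If $y=b$, then $C_t(x;S)\le\beta\,\mathbb EC_{t+1}(\tau x;b[B'],a[k-B'],\tau\bar z)$.*
2. *If $y\le x$, then $C_t(x;S)=0$.*
3. *If $x<y<b$, then with $L=L(u)$,*
$$C_t(x;S)\le(y-x)\Delta(u)+\beta(1-y)\,\mathbb EC_{t+1}(\tau x;b[L],a[k-L],\tau\bar z).$$

**Lemma 5 (Test).** *Suppose that for every way of arranging $\bar\omega$ as in Lemma 3, the function*

$$M(l)=C_{t+1}(a;b[l],a[k-l],\tau\bar z),\qquad 1\le l\le k,$$

*satisfies $M\le1$ and $\beta\,\mathbb EM(B+1)\le\underline{\mathcal R}$. Then the myopic action maximizes $Q_t(\bar\omega;\cdot)$.*

## III. Finite Horizon, Arbitrary Initial Beliefs

### A. Optimality of myopic sensing

In this section $h_t\equiv b$. For $0\le n\le\infty$ put

$$\kappa_n=b\sum_{i=1}^n(\beta\delta)^i\prod_{j=1}^{i-1}(1-b_j). \tag{6}$$

**Theorem 1 (The best ratio condition).**

(a) *Let $n=\min\{T-1,N-k-1\}$. If $\kappa_n\le\underline{\mathcal R}/\overline{\mathcal R}$, the myopic policy is optimal for (P1) from every belief in $[a,b]^N$.*

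(b) *Fix $\beta$, $a$, $b$, $T\ge2$ and $0<r<\kappa_{T-1}$. There are $k$ and $m$ with $\underline{\mathcal R}/\overline{\mathcal R}>r$ such that, for every $N\ge kT$, the myopic policy is not optimal from some belief in $[a,b]^N$.*

**Remark 1.** Since $b\delta^i=b_i-a_i\le(1-a)b_i$ and $b_i\le b$, we have

$$\kappa_n\le\beta(1-a)\big(1-(1-b)^n\big),\qquad \kappa_n\le b\sum_{i=1}^n(\beta\delta)^i.$$

So for $n\ge1$, $\kappa_n$ is strictly smaller than each of the four quantities in (1).

To go beyond Theorem 1 one must use more than the ratio. Define

$$\overline\Lambda_n=aG_n(a)+\int_a^bG_n(z)\,dz,\qquad \underline\Lambda_n=\max_{a\le z\le b}zG_n(z),$$

and let $\overline\Lambda$, $\underline\Lambda$ be their limits as $n\to\infty$.

**Theorem 2 (Two-sided condition).**

(a) *If $\overline\Lambda_{T-1}\le\underline{\mathcal R}$, the myopic policy is optimal for (P1) for every $N$ and every belief in $[a,b]^N$.*

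(b) *If $\underline\Lambda_{T-1}>\underline{\mathcal R}$ and $N\ge kT$, it is not optimal from some belief in $[a,b]^N$.*

Both theorems rest on the next lemma. For $j\ge1$, $l\le k$ and $\zeta\in[a,b]$, let $\mathcal S_j(l,n,\zeta)$ be the set of $S\in[a,b]^{N-1}$ consisting of

- $l$ entries equal to $b$,
- at most $n$ *reserve* entries in $[\tau^ja,\tau^j\zeta]$, and
- other entries, all at most $a_j$.

Put $K_j(0)=0$ and $K_j(n)=b_j-a_j+\beta(1-b_j)K_{j+1}(n-1)$. Then $\kappa_n=\beta K_1(n)$.

**Lemma 6.** *Suppose the myopic action is optimal on $[a,b]^N$ in every slot after $t$. For $S\in\mathcal S_j(l,n,\zeta)$ and $d=T+1-t-j\ge0$,*

$$C_{t+j}(a_j;S)\le\overline{\mathcal R}\,K_j(\min\{n,d\})\le1, \tag{7}$$

$$C_{t+j}(a_j;S)\le\delta^j\int_0^\zeta\Gamma_d\big(l,\tau^j\max\{s,a\}\big)\,ds. \tag{8}$$

*Proof of Theorems 1 and 2.* For the parts (a), use backward induction on $t$. The vector $(b[l],a[k-l],\tau\bar z)$ in Lemma 5 lies in $\mathcal S_1(l,N-k-1,b)$. Lemma 6 therefore gives $M\le1$ and

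$$\beta\,\mathbb EM(B+1)\le\min\big\{\overline{\mathcal R}\,\kappa_{\min\{T-t,N-k-1\}},\ \overline\Lambda_{T-t}\big\}.$$

Under either hypothesis this is at most $\underline{\mathcal R}$, and Lemma 5 completes the step.

For Theorem 2(b), continuity gives $z\in[a,b)$ with $zG_{T-1}(z)>\underline{\mathcal R}$. Apply Lemma 1 to the belief $(b[k],z[N-k])$.

For Theorem 1(b), pick $r'\in(r,\kappa_{T-1})$, and note that $r'<1$. By the central limit theorem we can choose $m=m(k)$ so that $\underline{\mathcal R}\to r'$ and $m/k\to b$. Then (4) gives $bG_{T-1}(b)\to\kappa_{T-1}$. For large $k$, Theorem 2(b) applies and $\underline{\mathcal R}/\overline{\mathcal R}\ge\underline{\mathcal R}>r$. ∎

### B. The critical discount factor

Let $\beta^*\le1$ be the largest number such that the myopic policy is uniformly optimal for all $\beta\le\beta^*$. Let $\beta_0$ be the largest $\beta\le1$ with $\underline\Lambda\le\underline{\mathcal R}$.

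**Theorem 3.** *Fix $a$ and $b$.*

(a) *For all $k$ and $m$, $\ \beta_0/(1+\ln(b/a))\le\beta^*\le\beta_0$.*

(b) *As $k\to\infty$, $\beta^*/\beta_0\to1$ uniformly in $m$.*

(c) *For each $\mu<a$ there is $k_0$ such that, whenever $k\ge k_0$ and $m\le\mu k$, the myopic policy is uniformly optimal if and only if $aG(a)\le\underline{\mathcal R}$.*

*Proof of (a).* From $G(z)\le\underline\Lambda/z$ we get $\overline\Lambda\le(1+\ln(b/a))\underline\Lambda$. By (3), dividing $\beta$ by a number $c\ge1$ divides $\overline\Lambda$ by at least $c$. Now apply Theorem 2. ∎

### C. Special cases

**Case 1: $m=k$ or $k=N-1$.** In the first case $\underline{\mathcal R}/\overline{\mathcal R}=1>\kappa_\infty$, and in the second $\kappa_0=0$. Theorem 1 thus recovers optimality for every $\beta$, as in [4], [6], [1].

**Case 2: $m=1$.** Put $\rho=\delta(1-a)$. From (3),

$$g_1(a)=\frac{\delta(1-b)}{1-\tau a}\big[(1+\rho)^{k-1}-b^{k-1}\big]\underline{\mathcal R}.$$

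The higher terms are negligible by (15) in the Appendix, so Theorem 3(c) gives

$$\beta^*\sim\frac{1-\tau a}{a\delta(1-b)}\,(1+\rho)^{-(k-1)}\qquad(k\to\infty).$$

The conditions (1) give only $\beta=O\big((1+\delta/(1-b))^{-k}\big)$, which is exponentially smaller. For $a=0.1$ and $b=0.9$ the true order is $1.72^{-k}$, against $9^{-k}$.

### D. A numerical example

Take $(k,m)=(2,1)$, $a=0.1$ and $b=0.9$, as in the example of [1]. With $N$ and $T$ unrestricted, the best of the conditions (1) requires $\beta\le1/8$.

Let $\beta=1$ and $e(y)=\Gamma(0,y)-\Gamma(1,y)$. The recursion (2) gives

$$e(y)=(b-y)\big[1+\delta(1-y)e(\tau y)\big],$$
$$\Gamma(1,y)=1-b+\delta(1-y)\big[\Gamma(1,\tau y)+(1-b)e(\tau y)\big].$$

These involve only sums and products of nonnegative, nonincreasing, convex functions, so $G$ is convex. Numerically, $G(0.1)\approx0.135$, $G(0.5)\approx0.085$ and $G(0.9)\approx0.059$. The trapezoidal bound gives $\overline\Lambda<0.092<0.1=\underline{\mathcal R}$. The myopic policy is therefore uniformly optimal for every $\beta\le1$. The failure observed in [1] at $\beta=0.8$ is due to the initial beliefs above $b$.

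## IV. Finite Horizon, Equal Initial Beliefs

When all channels start with the same belief, the parking deviation alone decides optimality.

**Theorem 4 (Necessary and sufficient condition).** *Let $T\ge2$ and $N\ge kT$, and let every channel have initial belief $z\in[a,b]$. The myopic policy is optimal for (P1) if and only if*

$$(\tau^jz)\,G_{T-1-j}(\tau^jz)\le\underline{\mathcal R},\qquad j=1,\dots,T-2. \tag{9}$$

*For $z=w$ this is the single inequality $wG_{T-2}(w)\le\underline{\mathcal R}$.*

The difficulty is that a competing policy may park several channels and so reach states about which (9) says nothing. We use the ceilings $h_t=\tau^{t-1}z$. Rounding then turns each parked channel into either a just-sensed good channel or an unused one. This can only help a competitor, and it does not affect the myopic policy, which never parks.

The next lemma allows any $N$, for use in Section V.

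**Lemma 7.** *Let $h_t=\tau^{t-1}z$ with $z\in[a,b]$. For $2\le t\le T$ choose $f_t\in[0,h_t]$, with $f_t\le a_{\lfloor N/k\rfloor}$ whenever $kt>N$. Put $\gamma_{T+1}=0$ and $\gamma_t=\mathcal T_{f_t}\gamma_{t+1}$. If*

$$\beta\delta h_t\,\mathbb E\gamma_{t+1}(B+1)\le\underline{\mathcal R},\qquad 2\le t\le T, \tag{10}$$

*then the myopic policy is optimal for (P1) from $z[N]$.*

*Proof of Theorem 4.* Take $f_t=h_t$. Then $\gamma_t=\Gamma_{T+1-t}(\cdot,h_t)$, and (10) is equivalent to (9). This proves sufficiency.

Conversely, suppose (9) fails at $j$. With positive probability the myopic policy finds $k$ good channels in slot $j$. In slot $j+1$, at least $N-kj$ channels then have belief $\tau^jz<b$, and only the $k$ good ones have a larger belief. By Lemma 1, parking in this event is strictly better.

The last assertion holds because $\tau w=w$ and $G_n$ increases with $n$. ∎

## V. Infinite Horizon

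### A. Optimality of myopic sensing

A policy that is optimal for (P1) for every $T$ is optimal for (P2) if $\beta<1$, and for (P3) if $\beta=1$. Hence each of $\kappa_\infty\le\underline{\mathcal R}/\overline{\mathcal R}$ and $\overline\Lambda\le\underline{\mathcal R}$ suffices for these problems, for all $N$ and all beliefs in $[a,b]^N$. Since $\kappa_\infty\le b\delta/(1-\delta)$, this improves the infinite-horizon condition of [1]. For large $N$ we can identify the threshold exactly.

**Theorem 5.** *Consider (P2) from the stationary belief, or (P3) from any belief.*

(a) *If $wG(w)<\underline{\mathcal R}$, the myopic policy is optimal for all sufficiently large $N$.*

(b) *If $wG(w)>\underline{\mathcal R}$, it is strictly suboptimal for all sufficiently large $N$.*

*Proof.* We first reduce (P3) to the stationary belief. As in [2], the channel states, listed in myopic order, form a finite Markov chain with positive transition probabilities. So the myopic average reward exists and does not depend on the initial belief. Also, induction on the dynamic program shows that $V_t$ is Lipschitz on $[0,1]^N$ with constant $1/(1-\delta)$ in each coordinate. Changing the initial belief thus changes the optimal $T$-slot reward by a bounded amount.

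(a) Apply Lemma 7 with $z=w$ and $f_t=f:=a_{\lfloor N/k\rfloor}$. Each $\gamma_t$ is bounded above by the fixed point $\gamma^f$ of $\mathcal T_f$. As $N\to\infty$ we have $f\to w$, and hence $\gamma^f\to\Gamma(\cdot,w)$. So for large $N$, (10) holds for all $T$ simultaneously.

(b) For (P2), let $N\ge kT$ and park in slot 2 whenever slot 1 shows $k$ good channels. By Lemma 1 this gains

$$\beta w^k(b-w)\big(wG_{T-2}(w)-\underline{\mathcal R}\big)$$

in the first $T$ slots. It loses at most $m\beta^T/(1-\beta)$ afterwards. The balance is positive for a sufficiently large fixed $T$.

For (P3), consider the chain $l\mapsto L(b[l],w[k-l])$ started at $0$. Let $W_T$ be its expected reward over $T$ steps. The chain has positive transition probabilities, so $W_T=\nu T+O(1)$ for some $\nu$. From the stationary belief, the myopic policy replaces bad channels by channels of belief at most $w$. By monotone coupling its $T$-slot reward is at most $W_T$, with equality if $N\ge kT$. Its average reward is therefore at most $\nu$ for every $N$.

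Choose $n_0$ with $c:=(b-w)(wG_{n_0}(w)-\underline{\mathcal R})>0$, and consider $T$ slots and $kT$ channels. Call a slot an *opportunity* if $k$ channels have belief $b$, no channel is parked, and at least $n_0$ slots follow. Let $\pi_i$ park at the first $i$ opportunities and be myopic otherwise. By Lemma 1, $\pi_i$ exceeds $\pi_{i-1}$ in value by at least $c$ times the probability that an $i$th opportunity occurs. So $\pi_T$ exceeds $W_T$ by at least $c$ times its expected number of opportunities.

Except near the horizon, a slot with $k$ bad channels followed by a slot with $k$ good ones creates an opportunity. Given the past, this has probability at least $(1-b)^kw^k$. The expected number of opportunities therefore grows linearly in $T$, and we can fix $T$ so that $\pi_T$ earns more than $\nu T$.

For any $N\ge kT$, restart $\pi_T$ on the same $kT$ channels every $T$ slots, discarding earlier observations. The channels are uncontrolled, so their law at the restart times tends to the stationary law. This policy has average reward greater than $\nu$. ∎

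### B. A numerical study

For $(k,m)=(2,1)$, solving $\gamma=\mathcal T_w\gamma$ gives, with $\lambda=b-w$,

$$\frac{wG(w)}{\underline{\mathcal R}}=\frac{\beta\delta w(1-b)\,\big[1+\beta\delta b(1+\lambda-\beta\lambda^2)\big]}{(1-\beta\delta b^2)(1-\beta\lambda)(1-\beta\lambda^2)}. \tag{11}$$

For $a=0.01$, $b=0.95$ and $\beta=1$ this is about $1.26$. Thus myopic sensing can lose long-run throughput on positively correlated channels even when $k=2$.

For $\beta=1$ and $\delta\to1$ with $w$ fixed, (11) tends to $(1-w^2)/(w(3-2w))$. With slowly varying channels and sufficiently many of them, myopic sensing is therefore optimal for $w>(3-\sqrt5)/2$ and suboptimal for $w<(3-\sqrt5)/2$.

## VI. Discussion

Theorems 3 and 4 suggest that the necessary condition $\underline\Lambda\le\underline{\mathcal R}$ might always be sufficient for uniform optimality. This is false.

**Proposition 1.** *Let $a=0.4$ and $b=0.45$. For every sufficiently large $k$ there is an $m$ such that, at $\beta=\beta_0$, the myopic policy is not optimal for $T=3$, $N=4k$ and some belief in $[a,b]^N$.*

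The reason is that a reserve containing two different beliefs can make parking more attractive than any constant reserve does. In particular, Theorem 3(b) cannot be strengthened to $\beta^*=\beta_0$.

We do not have a formula for $\beta^*$ valid for all parameters. We also leave open the case of equality in Theorem 5 and the exact threshold for small $N$. Negatively correlated channels are not treated here.

## VII. Conclusion

For positively correlated channels in the $(k,m)$ model, we obtained the best optimality condition expressible through $\underline{\mathcal R}/\overline{\mathcal R}$ and showed that conditions of this form can be exponentially conservative. The function $G$ locates the critical discount factor up to a factor that is bounded independently of $k$ and $m$ and tends to one as $k$ grows. It gives the exact threshold when the channels are sufficiently numerous and start from their stationary distribution.

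## Appendix

### A. Proof of Lemma 1

After the first slot, both policies keep the channels just seen good and replace the others from a supply. The supply consists of the parked channel, if any, followed by the unused $z$-channels. It does not run out, and no other available channel has a larger belief.

Let $W_n(l,y;x)$ be the $n$-slot value of this rule when $l$ channels of belief $b$ are kept, the first supply channel has belief $x$, and the rest have belief $y$. Write $W_n(l,y)=W_n(l,y;y)$. We claim that $W_n(l,y;x)$ is affine in $x$ with slope $\Gamma_n(l,y)$. For $l<k$ we have $W_n(l+1,y)=W_n(l,y;b)$, so the claim implies

$$W_n(l+1,\tau y)-W_n(l,\tau y)=\delta(1-y)\,\Gamma_n(l,\tau y). \tag{12}$$

We prove the claim by induction on $n$. If $l=k$, the first supply channel is not sensed, and the slope is $\beta\delta\,\mathbb E\Gamma_{n-1}(B',\tau y)$. If $l<k$ it is sensed, and with $L=L_{l,y}$ the slope is

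$$\mathbb P(L<m)+\beta\,\mathbb E\big[W_{n-1}(L+1,\tau y)-W_{n-1}(L,\tau y)\big].$$

By (12) for $n-1$, both cases agree with (2).

The parking policy earns $\mathbb E[\min\{B+X,m\}+\beta W_n(B+X,\tau z;\tau b)]$, where $X$ is Bernoulli with mean $z$. Replacing $\tau b$ by $\tau z$ lowers this by

$$(b-z)\beta\delta\,\mathbb E\big[z\Gamma_n(B+1,\tau z)+(1-z)\Gamma_n(B,\tau z)\big].$$

Raising the mean of $X$ to $b$ then gives the myopic value. By (12), this adds

$$(b-z)\big[\underline{\mathcal R}+\beta\delta(1-z)\,\mathbb E\Gamma_n(B,\tau z)\big].$$

The first amount minus the second is $(b-z)(zG_n(z)-\underline{\mathcal R})$. ∎

### B. Proof of Lemma 3

Given $L$, put $F_1(s)=U_{t+1}(\tau s,b,Z)$ and $F_0(s)=U_{t+1}(\tau s,a,Z)$ for $s\in[0,1]$. Both are convex, and $F_1(0)=F_0(1)$ by symmetry. Hence

$$\begin{aligned}D-(y-x)\Delta(u)&=\beta\,\mathbb E\big[yF_1(x)+(1-y)F_0(x)-xF_1(y)-(1-x)F_0(y)\big]\\&=\beta\,\mathbb E[J_0-J_1],\end{aligned}$$

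where

$$J_0=(1-y)F_0(x)+(y-x)F_0(1)-(1-x)F_0(y),$$
$$J_1=xF_1(y)+(y-x)F_1(0)-yF_1(x).$$

Each $J_i$ is nonnegative by convexity and is unchanged when an affine function is subtracted from $F_i$. We may therefore replace $F_1$ and $F_0$ by $c_1(s)=C_{t+1}(\tau s;b,Z)$ and $c_0(s)=C_{t+1}(\tau s;a,Z)$. These are nonnegative, nonincreasing and zero at $s=1$. It follows that $J_0\le(1-y)c_0(x)$ and $J_1\le(y-x)c_1(0)$. Now use $-J_1\le J_0-J_1\le J_0$. ∎

### C. Proof of Lemma 4

We may assume $x<b$, so that $x\le h_t$.

**Case 1: $y=b$.** Let $S'=(b[B'],a[k-B'],\tau\bar z)$. On $I_t\cap[x,b]$, the function $U_t(\cdot,S)$ agrees with the convex function

$$q(s)=\mathbb E\big[\min\{B',m\}+\beta U_{t+1}(\tau s,S')\big].$$

On $[h_t,b]$ it is the chord of $q$. Thus

$$\partial^-U_t(b,S)\le\partial^-q(b)\le\beta\delta\,\mathbb E\,\partial^-U_{t+1}(b,S').$$

It follows that $C_t(x;S)\le\beta\,\mathbb E[C_{t+1}(\tau x;S')-C_{t+1}(\tau b;S')]$, which gives part 1.

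**Case 2: $y<b$.** Let $q(s)$ be the $Q_t$-value of sensing $(u,s)$ at the belief $(s,S)$. This function is affine. It agrees with $U_t(\cdot,S)$ on $I_t\cap[\max\{x,y\},b]$, and so on all of $[\max\{x,y\},b]$. It is therefore the tangent at $b$, and $C_t(x;S)=U_t(x,S)-q(x)$. This is $0$ if $x\ge y$. If $x<y$ it equals the quantity $D$ of Lemma 3, whose upper bound gives part 3. ∎

### D. Proof of Lemma 5

Put $d(l)=\mathbf 1\{l<m\}-\beta M(l+1)$ for $0\le l<k$. Then $d(l)\ge0$ for $l<m$, $d(l)\le0$ for $l\ge m$, and $\mathbb Ed(B)\ge0$.

The ratio $r(l)=\mathbb P(L(u)=l)/\mathbb P(B=l)$ is proportional to the average, over $l$-element sets $H$, of

$$\prod_{i\in H}\frac{u_i(1-b)}{b(1-u_i)}.$$

Each factor is at most $1$, so $r$ is nonincreasing. Hence

$$\mathbb Ed(L(u))=\mathbb E[r(B)d(B)]\ge r(m-1)\,\mathbb Ed(B)\ge0.$$

Lemma 3 now gives $D\ge0$. Every action can be turned into a myopic one by such exchanges, and all myopic actions have the same value. ∎

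### E. Proof of Lemma 6

Put $\psi(y,x,K)=y-x+\beta(1-y)K$. For $K\in[0,1]$, this is nondecreasing in $y$ and $K$ and decreasing in $x$. We have $K_j(n)=\psi(b_j,a_j,K_{j+1}(n-1))$, with $b_j$ decreasing and $a_j$ increasing in $j$. Induction on $n$ gives $0\le K_{j+1}(n)\le K_j(n)\le1$. Also $K_j(n)$ is nondecreasing in $n$.

We prove (7) and (8) by induction on $d$. The case $d=0$ is trivial.

**Case 1: $l=k$.** Lemma 4 bounds the gap by $\beta\,\mathbb EC_{t+j+1}(a_{j+1};S')$ with $S'\in\mathcal S_{j+1}(B',n,\zeta)$. Then (7) follows from the monotonicity of $K$, and (8) follows from (2).

**Case 2: $l<k$.** Write $S=(u,y,\bar z)$ as in Lemma 4. If $y\le a_j$ the gap is zero. Otherwise $y=\tau^j\zeta'$ is a reserve entry, with $\zeta'\in[a,\zeta]$, and

$$C_{t+j}(a_j;S)\le\delta^j\zeta'\Delta(u)+\beta(1-y)\,\mathbb EC_{t+j+1}(a_{j+1};S'), \tag{13}$$

where $S'\in\mathcal S_{j+1}(L(u),n-1,\zeta')$. The right side is at most $\overline{\mathcal R}\,\psi(y,a_j,K_{j+1}(\min\{n,d\}-1))$. Since $y\le b_j$, this gives (7).

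With $y_s=\tau^j\max\{s,a\}$, the right side of (13) is also at most

$$\delta^j\int_0^{\zeta'}\big[\Delta(u)+\beta\delta(1-y)\,\mathbb E\Gamma_{d-1}(L(u),\tau y_s)\big]\,ds.$$

Here $y\ge y_s$, and $L(u)\le k-1$ stochastically dominates $L_{l,y_s}$. The integrand is therefore at most $\Gamma_d(l,y_s)$, which gives (8). ∎

### F. Proof of Theorem 3(b) and (c)

It suffices to argue along sequences with $k\to\infty$ on which $m/k\to\mu'$ and $\underline{\mathcal R}$ converges.

**Step 1: the first term of $G$ dominates.** Assume $\underline{\mathcal R}\to0$ and $aG(a)\le\underline{\mathcal R}$. Let $\Phi(p)=\mathbb P(\mathrm{Bin}(k-1,p)<m)$, so that $\Phi(b)=\underline{\mathcal R}$. Eventually $m<k$. Then $\Phi(p)$ is proportional to $\int_p^1s^{m-1}(1-s)^{k-1-m}ds$ and is log-concave. The logarithmic derivative of the integrand is nonincreasing and tends to $-\infty$ at each $s\in(\mu',1)$. Hence

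$$\Phi(p')/\Phi(p)\to0\qquad\text{whenever }\max\{p,\mu'\}<p'<1. \tag{14}$$

Put $\Theta=\Phi(p_1(a))/\underline{\mathcal R}$. If $\mu'<b$, then $\Theta\to\infty$ by (14). Otherwise $\Phi(p_1(a))\to1$, and again $\Theta\to\infty$.

In (3), given $l_{i-1}$, the variable $l_i$ stochastically dominates $L_{\min\{l_{i-1},k-1\},\tau^iz}$. This gives $g_1(z)\le\delta\Phi(p_1(z))$. By induction it also gives $g_i(z)\le\delta^i\Phi(r_i)$ for $z\in[a,b]$, where $r_0=b$ and $r_i=br_{i-1}+(1-r_{i-1})\tau a$. With $\rho=\delta(1-a)$,

$$b-r_i=(b-p_1(a))(1+\rho+\dots+\rho^{i-1}).$$

Log-concavity therefore gives $\Phi(r_i)\le\underline{\mathcal R}\,\Theta^{1+\rho(i-1)}$.

For a lower bound on $g_1$, condition on the first trial in $B$ failing. Then $l_0<k$, and $l_1$ is the sum of a Bernoulli variable of mean $b$ and an independent $\mathrm{Bin}(k-2,p_1(z))$ variable. Thus $g_1(z)\ge\delta(1-b)^2\Phi(p_1(z))$.

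The assumption $aG(a)\le\underline{\mathcal R}$ now forces $\beta\delta\Theta\le c_0:=1/(a(1-b)^2)$. Consequently

$$\sup_{z\in[a,b]}\sum_{i\ge2}\beta^ig_i(z)\le\underline{\mathcal R}\sum_{i\ge2}c_0^i\,\Theta^{-(1-\rho)(i-1)}=o(\underline{\mathcal R}). \tag{15}$$

**Step 2: part (b).** Take $\beta=\beta_0$. We show that $\kappa_\infty$ or $\overline\Lambda$ is at most $(1+o(1))\underline{\mathcal R}$. After dividing $\beta$ by $1+o(1)$, Theorem 1 or Theorem 2 then applies.

If $\lim\underline{\mathcal R}>0$, then $\mu'\ge b$. By (3) and (4), $\kappa_\infty=bG(b)+o(1)\le(1+o(1))\underline{\mathcal R}$.

If $\underline{\mathcal R}\to0$, then by (15) it suffices to show

$$ag_1(a)+\int_a^bg_1\le(1+o(1))\max_{z\in[a,b]}zg_1(z).$$

When $\mu'>p_1(a)$, (4) shows that $g_1$ tends to $\delta$ to the left of some $\zeta\in(a,b]$ and to $0$ to its right. Both sides then tend to $\delta\zeta$. When $\mu'\le p_1(a)$, the bounds on $g_1$ and (14) give $g_1(z)/g_1(a)\to0$ boundedly for $z>a$. The integral is then $o(g_1(a))$.

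**Step 3: part (c).** Necessity follows from Theorem 2(b). Assume $m\le\mu k$ and $aG(a)\le\underline{\mathcal R}$. Then $\underline{\mathcal R}\to0$, so (15) holds. Define $c>0$ by $1-c=\mu(1-a)/(a(1-\mu))$.

Let $u\in[a,b]^{k-1}$, and let $L'$ be the sum $L(u)$ with its $i$th term removed. Counting the ways to add one success gives

$$r\,\mathbb P(L'=r)\ge(k-1-r)\frac a{1-a}\,\mathbb P(L'=r-1).$$

So $\mathbb P(L'=r-1)\le(1-c)\,\mathbb P(L'=r)$ for $1\le r<m$. Summing the geometric series,

$$-\partial_i\Delta(u)=\mathbb P(L'=m-1)\ge c\,\mathbb P(L'<m)\ge c\,\Delta(u). \tag{16}$$

We now verify Lemma 5 by backward induction. By (7), $M\le1$, and $M=0$ if $\bar z$ is empty. Otherwise sort $\bar z$ as $z_1\ge z_2\ge\cdots$ and put $\epsilon=z_1-a$. By (8),

$$M(l)\le\delta(a+\epsilon)\Gamma(l,\tau a)\qquad\text{for all }l.$$

Let $P_l=\mathbb P(L_{l,\tau a}<m)$ for $l<k$, and suppose $j:=k-l\ge j_0:=2+1/(ac\delta)$. Either $M(l)=0$, or (13) and (8) give

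$$M(l)\le\delta z_j\Delta(b[l],\tau z_1,\dots,\tau z_{j-1})+\delta(a+\epsilon)\big(\Gamma(l,\tau a)-P_l\big).$$

By (16) and the inequality $z_j\le ae^{(z_j-a)/a}$, the first term is at most

$$\delta aP_l\exp\Big(\frac{z_j-a}{a}-c\delta\big[\epsilon+(j-2)(z_j-a)\big]\Big)\le\delta aP_l\Big(1-\frac{c\delta\epsilon}2\Big).$$

Put $H=\beta\delta\,\mathbb E[P_{B+1};\,k-1-B\ge j_0]$ and $H'=G(a)-H$. Then

$$\beta\,\mathbb EM(B+1)\le a\Big(1-\frac{c\delta\epsilon}2\Big)H+(a+\epsilon)H'\le\underline{\mathcal R}-\epsilon\Big(\frac{c\delta}2\underline{\mathcal R}-2H'\Big).$$

It remains to show $H'=o(\underline{\mathcal R})$. The terms of order at least two in $\beta$ are covered by (15). Changing one argument of $\Delta$ away from $b$ multiplies $\Delta$ by at most $1/(1-b)$. So the first-order part of $H'$ is at most

$$(1-b)^{-j_0}\,\underline{\mathcal R}\;\mathbb P(k-1-B<j_0)=o(\underline{\mathcal R}).$$

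These estimates do not depend on $N$, $T$ or $\bar z$. ∎

### G. Proof of Lemma 7

Let $v^t$ consist of the first $N$ terms of the nondecreasing sequence

$$a_1[k],\ a_2[k],\ \dots,\ a_{t-1}[k],\ h_t,\ h_t,\ \dots$$

Let $\mathcal X_t$ be the set of vectors in $I_t^N$ that dominate a permutation of $v^t$ coordinatewise. These sets have three properties.

- Raising an entry within $I_t$ preserves membership in $\mathcal X_t$.
- The $k$th largest entry of a member of $\mathcal X_t$ is at least $f_t$. Indeed, that of $v^t$ is $h_t$ if $kt\le N$, and $a_{\lfloor N/k\rfloor}$ otherwise.
- Take a member of $\mathcal X_t$, replace $k$ entries by $a$ or $b$, apply $\tau$ to the others, possibly raise one entry to $b$, and round. The result lies in $\mathcal X_{t+1}$. This is because any $N-k$ of the entries dominate the first $N-k$ entries of $v^t$, and rounding never moves an entry below $h_{t+1}$.

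We prove the following statements by backward induction for $t=T,\dots,2$. For these $t$ we have $h_t<b$.

- **(A)** $\gamma_t$ is nonincreasing on all of $\{0,\dots,k\}$.
- **(B)** The myopic action maximizes $Q_t$ on $\mathcal X_t$.
- **(C)** If $(x,S)\in\mathcal X_t$, $x\le h_t$, and at least $l\le k$ entries of $S$ equal $b$, then $C_t(x;S)\le\min\{1,(h_t-x)\gamma_t(l)\}$.

Statements (A) and (C) are trivial at $T+1$. Assume them at $t+1$.

*Proof of (A).* Monotonicity on $\{0,\dots,k-1\}$ follows from the stochastic monotonicity of $L_{l,f_t}$. For the last step,

$$\begin{aligned}\gamma_t(k-1)-\gamma_t(k)={}&\underline{\mathcal R}-\beta\delta f_t\,\mathbb E\gamma_{t+1}(B+1)\\&+\beta\delta(b-f_t)\,\mathbb E\big[\gamma_{t+1}(B)-\gamma_{t+1}(B+1)\big].\end{aligned}$$

This is nonnegative by (10) and by (A) at $t+1$.

*Proof of (B).* After rounding, the vector $(a,b[l],a[k-l],\tau\bar z)$ of Lemma 5 lies in $\mathcal X_{t+1}$. Also $h_{t+1}-a=\delta h_t$. Thus (C) at $t+1$ gives $M(l)\le\min\{1,\delta h_t\gamma_{t+1}(l)\}$. Now apply (10) and Lemma 5.

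*Proof of (C).* By (A), we may take $l$ to be the number of entries of $S$ equal to $b$, capped at $k$. By (B), Lemma 4 applies. Its successor vectors lie in $\mathcal X_{t+1}$ after rounding, and $h_{t+1}-\tau x=\delta(h_t-x)$. If $l=k$, then

$$C_t(x;S)\le(h_t-x)\beta\delta\,\mathbb E\gamma_{t+1}(B')=(h_t-x)\gamma_t(k).$$

If $l<k$, the gap is zero unless $x<y$. In that case $y$ is the $k$th largest entry of $(x,S)$, so $f_t\le y\le h_t$, and $L(u)$ stochastically dominates $L_{l,f_t}$. Hence

$$C_t(x;S)\le(h_t-x)\big[\Delta(u)+\beta\delta(1-y)\,\mathbb E\gamma_{t+1}(L(u))\big]\le(h_t-x)\gamma_t(l).$$

The bound $C_t\le1$ also follows from Lemma 4, since $(y-x)+(1-y)\le1$.

Finally, run the myopic policy from $z[N]$. All actions are equivalent in slot 1. In each slot $t\ge2$, at most $k$ beliefs equal $b$, all of these are sensed, and the other beliefs are at most $h_t$. So no rounding ever occurs, and the belief stays in $\mathcal X_t$. By (B), the policy earns exactly $U_1(z[N])$. By Lemma 2 this is at least $V_1(z[N])$. ∎
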